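\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\bg}{\mathbf{g}}
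\newcommand{\bR}{\mathbf{R}}
\newcommand{\bG}{\mathbf{G}}

\title{A short construction of local Kasner-like singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Athanasiou and Fournodavlos \cite{AF} that smooth Kasner-like asymptotic data on a cube are attained by a solution of the Einstein vacuum equations. Two observations replace most of the computations in the known proofs. First, the spatial Ricci endomorphism contains only one factor of $g^{-1}$ when it is written in terms of $g^{-1}\partial g$, and the latter matrix grows only logarithmically. Approximate solutions then come from a one-line recursion for a single matrix. Second, in a parallel frame the connection can be evolved by the self-dual Yang--Mills equation, for which hyperbolicity and the propagation of the constraints take a few lines. The solution is smooth by construction and is defined over the whole cube.
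\end{abstract}

\tableofcontents

\section{Introduction}

The Kasner metrics $-dt^2+\sum_it^{2p_i}(dx^i)^2$, where $\sum_i p_i=\sum_i p_i^2=1$, are the basic models of a Big Bang in vacuum. Lifshitz and Khalatnikov \cite{LK} let the exponents vary in space. Their formal analysis leads to solutions of the Einstein vacuum equations $\bR_{\mu\nu}=0$ with
\begin{align}\label{profile}
\bg\cong-dt^2+\sum_{i,j=1}^3c_{ij}(x)\,t^{2p_{\max\{i,j\}}(x)}dx^idx^j,\qquad t\to0.
\end{align}
Such singularities are called Kasner-like. They depend on three free functions, one fewer than the general solution, for which \cite{BKL} predicted oscillations. The rigorous work related to this paper falls into three groups.

\begin{enumerate}
\item {\bf Constructions with symmetry or analyticity.} Fuchsian methods produce solutions with prescribed asymptotics in the analytic class \cite{KR,AR,Kl}, and in the smooth class under symmetry assumptions \cite{Ren,ABIL}.

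\item {\bf Smooth constructions without symmetry.} Fournodavlos and Luk \cite{FL} obtained vacuum solutions of the form \eqref{profile} on $\mathbb{T}^3$. Franco-Grisales \cite{Fr} treated the covariant data of Ringstr\"om \cite{Rin} on closed manifolds, allowing a scalar field. Both proofs use elliptic estimates. Athanasiou and Fournodavlos \cite{AF} avoided these by means of a first order system from \cite{FSm}, and so obtained a result that is local in space.

\item {\bf Formation from regular data.} With a scalar field, Kasner-like singularities form from open sets of Cauchy data \cite{FRS,GPR}. See \cite{FGR} for the asymptotic data that these solutions induce and \cite{Fr2} for a local version.
\end{enumerate}

\subsection{Goal and motivation}

We give a simpler proof of the existence theorem of \cite{AF}. The three smooth constructions above, which are the only ones we know of, iterate a metric or frame together with a tensor that only approximates the second fundamental form. They estimate the components of these objects and of the Ricci tensor with different powers of $t$. They then do the same for differences of iterates, and for the error in the second fundamental form. In \cite{AF}, the correction to an exact solution further requires a study of the lateral boundary of the domain, and a system for the constraints that is quoted from \cite{FSm}. Smoothness is deduced afterwards from a uniqueness theorem.

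The proof below has one unknown and one linearization estimate in the iteration. It needs no boundary geometry and no uniqueness theorem, and it derives its own constraint system. From the literature it uses only the classical curvature identities and the local theory of symmetric hyperbolic systems.

\subsection{The asymptotic data}

We work with the data of \cite{FL,AF} on the cube $Q=[0,\delta]^3$.

\begin{definition}\label{def:data}
Asymptotic data are smooth functions $p_i$ and $c_{ij}=c_{ji}$ such that $c_{ii}>0$, $p_1<p_2<p_3$, $\sum_ip_i=\sum_ip_i^2=1$, and
\begin{align}\label{momentum}
\sum_{l}\big[(p_l-p_i)\,\partial_i\log c_{ll}+2\partial_l\kappa_i{}^l\big]+\sum_{l>i}\kappa_i{}^l\,\partial_l\log(c_{11}c_{22}c_{33})=0,\qquad i=1,2,3.
\end{align}
Here $\kappa_i{}^i=-p_i$ (no sum), $\kappa_i{}^l=0$ for $l<i$, and
\begin{align*}
\kappa_1{}^2=(p_1-p_2)\frac{c_{12}}{c_{22}},\quad
\kappa_2{}^3=(p_2-p_3)\frac{c_{23}}{c_{33}},\quad
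\kappa_1{}^3=(p_2-p_1)\frac{c_{12}c_{23}}{c_{22}c_{33}}+(p_1-p_3)\frac{c_{13}}{c_{33}}.
\end{align*}
\end{definition}

The algebraic conditions give $0<p_3<1$ and $p_1p_2=p_3(p_3-1)<0$. Hence
\begin{align}\label{eps}
\varepsilon:=\min_Q\min\{1-p_3,\;p_3-p_2\}>0,\qquad p_2-p_1>p_2+p_1=1-p_3\ge\varepsilon .
\end{align}

\subsection{Framework}

All spacetime metrics have the form $\bg=-dt^2+g_{ij}dx^idx^j$. We write $\boldsymbol\nabla$, $\bR_{\mu\nu}$, $\bG_{\mu\nu}$ for the Levi-Civita connection and the Ricci and Einstein tensors of $\bg$, and $R_{ij}$ for the Ricci tensor of $g$. A \emph{parallel frame} is an orthonormal frame $e_0=\partial_t$, $e_I=e_I^i\partial_i$ with $\boldsymbol\nabla_{e_0}e_I=0$. Its \emph{reduced variables} are $e^i_I$ and
\begin{align*}
k_{IJ}=\bg(\boldsymbol\nabla_{e_I}e_J,e_0),\qquad\gamma_{IJK}=\bg(\boldsymbol\nabla_{e_I}e_J,e_K).
\end{align*}
Lower case Latin indices refer to spatial coordinates. Capital indices $1,2,3$ and Greek indices $0,\dots,3$ refer to the frame. Throughout,
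\begin{align*}
D=t\partial_t .
\end{align*}

\subsection{Main result}

\begin{theorem}[Existence and smoothness]\label{thm:main}
Let $p_i,c_{ij}$ be asymptotic data on $Q$.

$(i)$ For every $n\in\mathbb{N}$, the recursion \eqref{recursion} defines a smooth metric $\bg^{[n]}=-dt^2+g^{[n]}$ on some $(0,t_n]\times Q$, with a parallel frame, such that for all multi-indices $\alpha$
\begin{align}\label{main.approx}
\big|\partial_x^\alpha\big(g^{[n]}_{ij}-c_{ij}t^{2p_{\max\{i,j\}}}\big)\big|\le C_{\alpha,n}t^{2p_{\max\{i,j\}}+\varepsilon},\qquad
\big|\partial_x^\alpha\bR^{[n]}_{\mu\nu}\big|\le C_{\alpha,n}t^{-2+n\varepsilon}.
\end{align}

$(ii)$ There is a smooth solution $\bg=-dt^2+g$ of the Einstein vacuum equations on some $(0,T]\times Q$, with a parallel frame, which has the following property. For all $s,N_0\in\mathbb{N}$ and $n\ge(N_0+1)/\varepsilon$ there is $T_{N_0,s,n}>0$ such that
\begin{align}\label{main.rem}
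\|e-e^{[n]}\|^2_{H^s(Q)}+\|k-k^{[n]}\|^2_{H^s(Q)}+\|\gamma-\gamma^{[n]}\|^2_{H^s(Q)}\le t^{2N_0},\qquad 0<t\le T_{N_0,s,n}.
\end{align}
In particular, this holds on the domain with slices $U_t=[t^{\varepsilon/2},\delta-t^{\varepsilon/2}]^3$, $0<t\le T_{N_0,s,n}$, whose future boundary is spacelike. The metric $g$ also satisfies the first estimate in \eqref{main.approx}.
\end{theorem}

\begin{proof}
Part $(i)$ is contained in Theorem \ref{thm:approx}. Part $(ii)$ is deduced in Section \ref{subsec:end} from Propositions \ref{prop:exist} and \ref{prop:EVE}.
\end{proof}

\begin{remark}[Comparison with \cite{AF}]
This is \cite[Theorem 1.1]{AF}, with the same hypotheses and the same $\varepsilon$, together with the smoothness proved in \cite[Theorem 1.2]{AF}. The slices used there are subsets of $Q$. Their norms carry the volume density of $g^{[n]}$, which is $O(t)$, while ours use Lebesgue measure, so \eqref{main.rem} is the stronger bound. Here one solution serves for all $s$ and $N_0$, and $n$ does not depend on $s$. Our recursion for $\bg^{[n]}$ differs from that of \cite{AF}; see Remarks \ref{rem:indep} and \ref{rem:refined}. The separate uniqueness result \cite[Theorem 1.3]{AF} is neither used nor reproved.
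\end{remark}

\subsection{Method of proof}

As in \cite{FL,AF}, we find approximate solutions and then correct them, by solving from $t=\eta$ and letting $\eta\to0$. This scheme goes back to the Fuchsian literature \cite{Ren,ABIL}.

{\it Step 1. Approximate solutions.} Let $\mathring g$ be the leading order metric. We write $g=\mathring g(1+u)$, a form of the unknown similar to that in \cite{AR}. In terms of $\Lambda_i=g^{-1}\partial_ig$, a count of indices shows that schematically
\begin{align*}
R^j{}_i=g^{-1}*(\partial\Lambda+\Lambda*\Lambda).
\end{align*}
Since $\Lambda$ grows only logarithmically and $t^2g^{-1}\to0$, the spatial curvature is a perturbation, and all components of $u$ can carry the same weight. We have not seen the Ricci estimate obtained in this way before. Each step of the recursion inverts a fixed ordinary differential operator. The constraints follow from the Bianchi identity, as in \cite{AR,FL,AF}.

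{\it Step 2. The correction.} We sum the recursion by Borel's method, so that the error vanishes to infinite order at $t=0$. This standard device (see \cite{Hi} for its use with the Einstein equations) makes the size of the constants in the energy estimates irrelevant. We then evolve the self-dual connection of Pleba\'nski and Ashtekar \cite{Pl,Ash} by an equation with principal part $\partial_t+\ii\operatorname{curl}$. Symmetric hyperbolic systems in Ashtekar's variables were found in \cite{ILR,YS}.

{\it Step 3. The constraints.} The evolved connection may have torsion. We use the Bianchi identities to show that the torsion vanishes together with the remaining constraints. This method goes back to Friedrich \cite{Fri} and is also used in \cite{RT,FSm,AF}. In self-dual variables it reduces to differentiating one explicit vector-valued $3$-form.

\section{The asymptotic constraint equations}\label{sec:data}

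Let $p=\operatorname{diag}(p_1,p_2,p_3)$, and let $\Theta$ be the lower triangular matrix with $\Theta_{Ii}=c_{II}^{-1/2}c_{Ii}$ for $i\le I$ (no sum). In the matrix of an endomorphism, the upper index labels the rows. Put
\begin{align*}
\mathring g=\Theta^\top t^{2p}\,\Theta,\qquad \mathring e=\Theta^{-1}t^{-p},\qquad P=\tfrac12\mathring g^{-1}D\mathring g=\Theta^{-1}p\,\Theta .
\end{align*}
The columns of $\mathring e$ are $\mathring g$-orthonormal. The matrices $N_i=(\partial_i\Theta)\Theta^{-1}$ are lower triangular, with diagonal entries $\frac12\partial_i\log c_{II}$, and
\begin{align}\label{log.der}
\begin{split}
\mathring\Lambda_i:=\mathring g^{-1}\partial_i\mathring g&=\Theta^{-1}\big(N_i+t^{-2p}N_i^\top t^{2p}+2\log t\;\partial_ip\big)\Theta,\\
\mathring e^{-1}\partial_i\mathring e&=-t^pN_it^{-p}-\log t\;\partial_ip .
\end{split}
\end{align}
Because $N_i$ is lower triangular and $p_1<p_2<p_3$, \emph{no negative power of $t$ occurs in \eqref{log.der}}.

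Recall that for a metric $g$, with $\Lambda_i=g^{-1}\partial_ig$, and a $g$-self-adjoint endomorphism field $V$,
\begin{align}\label{div}
(\dv_gV)_i=\partial_lV^l{}_i+\tfrac12V^l{}_i\tr\Lambda_l-\tfrac12\tr(V\Lambda_i).
\end{align}
The following interpretation of \eqref{momentum} is known, cf.\ \cite{FL,Rin}.

\begin{lemma}\label{lem:div}
Condition \eqref{momentum} is equivalent to $\dv_{\mathring g}P=0$.
\end{lemma}

\begin{proof}
Solving $\Theta P=p\,\Theta$ row by row gives $P^l{}_i=-\kappa_i{}^l$. By \eqref{log.der},
\begin{align*}
\tr\mathring\Lambda_i=\partial_i\log(c_{11}c_{22}c_{33}),\qquad\tr(P\mathring\Lambda_i)=\sum_lp_l\,\partial_i\log c_{ll},
\end{align*}
where the terms in $\log t$ drop out because $\sum p_l$ and $\sum p_l^2$ are constant. By \eqref{div}, the left side of \eqref{momentum} equals $-2(\dv_{\mathring g}P)_i$.
\end{proof}

Next we extend the data, integrating the constraints in the order found in \cite[Section 2]{AF}. Fix
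\begin{align*}
\sigma=\tfrac32\varepsilon .
\end{align*}

\begin{lemma}\label{lem:extend}
The data extend to asymptotic data on a closed cube $Q'$ that contains $Q$ in its interior, and on which
\begin{align}\label{gaps}
\min\{1-p_3,\;p_3-p_2,\;p_2-p_1\}\ge\sigma/2 .
\end{align}
\end{lemma}

\begin{proof}
Extend $(p_1,p_2,p_3)$ smoothly as a map into the circle $\sum p_i=\sum p_i^2=1$. By \eqref{eps}, the bound \eqref{gaps} holds if $Q'$ is close to $Q$. Extend smoothly also $\log c_{22}$, $\log c_{33}$, $\kappa_1{}^2$, and the restrictions of $\log c_{11}$, $\kappa_2{}^3$, $\kappa_1{}^3$ to $\{x^3=0\}$. For $i=3,2,1$ in turn, \eqref{momentum} is a linear ordinary differential equation in $x^3$ for $\log c_{11}$, $\kappa_2{}^3$, $\kappa_1{}^3$, with leading coefficient $p_1-p_3$, $2$, $2$ respectively. The solutions exist on $Q'$, and by uniqueness they agree with the given functions on $Q$. Finally, the $\kappa_i{}^l$ determine $c_{12},c_{23},c_{13}$.
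\end{proof}

From now on the data are defined on $Q'$.

\section{The Einstein vacuum equations as a self-dual system}\label{sec:system}

Let $\theta^1,\theta^2,\theta^3$ be a $t$-dependent coframe on the slices, let $\theta^0=dt$, and let $e_\mu$ be the dual frame. Set
\begin{align*}
\bg=-dt^2+\sum_I\theta^I\otimes\theta^I,\qquad\Sigma^I=\tfrac12\epsilon_{IJK}\theta^J\wedge\theta^K,\qquad\vol=\theta^1\wedge\theta^2\wedge\theta^3 .
\end{align*}
Three complex $1$-forms $A^I$ with $A^I(\partial_t)=0$ define a connection compatible with $\bg$, with connection forms
\begin{align}\label{omega}
\omega^0{}_I=\omega^I{}_0=\im A^I,\qquad\omega^I{}_J=-\epsilon_{IJK}\re A^K .
\end{align}
Its torsion is $\cT^\mu=d\theta^\mu+\omega^\mu{}_\nu\wedge\theta^\nu$. If $\cT=0$, then $\omega$ is the Levi-Civita connection, the frame is parallel, and
\begin{align}\label{k.gamma.A}
k_{IJ}=-\im A^J(e_I),\qquad\gamma_{IJK}=\epsilon_{JKL}\re A^L(e_I).
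\end{align}
Conversely, the Levi-Civita connection has the form \eqref{omega} in any parallel frame.

The curvature $\Omega=d\omega+\omega\wedge\omega$ is given by the formulas \eqref{omega} with $A$ replaced by
\begin{align}\label{F}
F^I=dA^I+\tfrac12\epsilon_{IJK}A^J\wedge A^K=:E_{IJ}\,dt\wedge\theta^J+B_{IJ}\Sigma^J .
\end{align}
We shall solve the \emph{evolution equations}
\begin{align}\label{evol}
\partial_t\theta^I=\im A^I,\qquad E+\ii B=0 .
\end{align}
The first says that $\iota_{\partial_t}\cT=0$. The second is the self-dual Yang--Mills equation. The \emph{constraints} are the vanishing of $\cT$ and of
\begin{align*}
\lambda=\tr B,\qquad z_I=\epsilon_{IJK}B_{JK}.
\end{align*}

To relate these to the Einstein equations, let $\widetilde\Omega_{\mu\nu}=\frac12\epsilon_{\mu\nu\alpha\beta}\Omega^{\alpha\beta}$, where $\epsilon_{0123}=1$, and define
\begin{align}\label{G}
\cG^\mu=(\widetilde\Omega+\ii\Omega)^\mu{}_\nu\wedge\theta^\nu .
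\end{align}
If $\cT=0$, the imaginary part of $\cG$ vanishes by the first Bianchi identity. The real part is then Cartan's expression for the Einstein tensor, so that
\begin{align}\label{G.Einstein}
\cG^\mu=-\bG^{\mu\nu}\,\iota_{e_\nu}(dt\wedge\vol)\qquad\text{if }\cT=0 .
\end{align}

\begin{lemma}\label{lem:algebra}
$(a)$ If $\cT=0$, then $E+\ii B$, $\lambda$ and $z$ are linear combinations, with constant coefficients, of the components $\bR_{\mu\nu}$.

$(b)$ If $E+\ii B=0$, then
\begin{align}\label{G.constraints}
\cG^0=\lambda\,\vol+\ii z_J\,dt\wedge\Sigma^J,\qquad
\cG^I=\ii z_I\,\vol+(\lambda\delta_{IJ}+\epsilon_{IJK}z_K)\,dt\wedge\Sigma^J .
\end{align}
\end{lemma}

\begin{proof}
We have $(\widetilde\Omega+\ii\Omega)^0{}_I=(\widetilde\Omega+\ii\Omega)^I{}_0=F^I$ and $(\widetilde\Omega+\ii\Omega)^I{}_J=-\ii\epsilon_{IJK}F^K$. Hence
\begin{align*}
\cG^0&=F^I\wedge\theta^I=\lambda\,\vol-\epsilon_{JKL}E_{KL}\,dt\wedge\Sigma^J,\\
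\cG^I&=F^I\wedge dt+\ii\epsilon_{IJK}F^J\wedge\theta^K=\ii z_I\,\vol+(B_{IJ}-\ii E_{JI}+\ii\delta_{IJ}\tr E)\,dt\wedge\Sigma^J .
\end{align*}
Setting $E=-\ii B$ gives $(b)$. In general, the components of $\cG$ determine $\lambda$, $z$, the antisymmetric part of $E$, and the matrix in the last bracket. The trace of that matrix is $\lambda+2\ii\tr E$. They therefore determine $\tr E$, and then $B-\ii E=-\ii(E+\ii B)$. Together with \eqref{G.Einstein}, this proves $(a)$.
\end{proof}

\section{Approximate solutions of the Einstein vacuum equations}\label{sec:approx}

Let $f$ be smooth on $(0,T]\times Q'$ for some $T>0$. We write $f\in\cO^a$ if
\begin{align*}
D^j\partial_x^\alpha f=O(t^b)\quad\text{uniformly in $x$, for all $j$, $\alpha$ and all $b<a$}.
\end{align*}
We call $f$ \emph{flat} if $f\in\cO^a$ for all $a$. For matrices and tensors these notions apply to each entry or coordinate component. We decrease $T$ without comment. The following rules are immediate.

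\begin{enumerate}
\item[(R1)] The operators $D,\partial_i$ preserve $\cO^a$, and $\cO^a\cO^b\subset\cO^{a+b}$. Also $\log t\in\cO^0$, and $t^{q}\in\cO^{\min q}$ for smooth $q(x)$. If $u\in\cO^a$ is a matrix and $a>0$, then $(1+u)^{-1}\in1+\cO^a$.

\item[(R2)] If $a>0$ and $q(x)\ge0$ is smooth, then $D+q$ is a bijection of $\cO^a$, with inverse $f\mapsto\int_0^1r^{q-1}f(rt,x)\,dr$. In particular, if $Df\in\cO^a$ and $f\to0$ as $t\to0$, then $f\in\cO^a$.
\end{enumerate}

\begin{theorem}\label{thm:approx}
There are metrics $\bg^{[n]}$, $n\ge0$, and $\bar\bg$ over $Q'$, with parallel frames, such that:
\begin{enumerate}
\item\label{pt1} Each of them satisfies $g_{ij}\in t^{2p_{\max\{i,j\}}}(c_{ij}+\cO^\sigma)$ and $te,\;tk+p,\;t\gamma\in\cO^{\sigma/2}$.
\item\label{pt2} $t^2\bR^{[n]}_{\mu\nu}\in\cO^{(n+1)\sigma}$, and $\bar\bR_{\mu\nu}$ is flat.
\item\label{pt3} The differences $\bar e-e^{[n]}$, $\bar k-k^{[n]}$, $\bar\gamma-\gamma^{[n]}$ lie in $\cO^{(n+1)\sigma-1}$.
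\end{enumerate}
\end{theorem}

Since $\sigma>\varepsilon$, points \ref{pt1} and \ref{pt2} imply \eqref{main.approx}. The proof is completed in Section \ref{subsec:proof.approx}.

\subsection{The spatial Ricci curvature}

We write $*$ for a linear combination, with constant coefficients, of products of components.

\begin{lemma}\label{lem:Ricci}
For any Riemannian metric $g$ in any coordinates, with $\Lambda_i=g^{-1}\partial_ig$,
\begin{align*}
R^j{}_i=g^{-1}*\partial\Lambda+g^{-1}*\Lambda*\Lambda .
\end{align*}
\end{lemma}

\begin{proof}
The coordinate formula for $R^j{}_i=g^{jl}R_{li}$ is a linear combination of contractions of
\begin{align*}
g^{-1}\otimes g^{-1}\otimes\partial^2g\qquad\text{and}\qquad g^{-1}\otimes g^{-1}\otimes g^{-1}\otimes\partial g\otimes\partial g .
\end{align*}
Every lower index other than $i$ is contracted with a factor $g^{-1}$. Call $a,b$ the metric indices of $\partial g_{ab}$ or $\partial^2g_{ab}$.

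In a term of the first kind, at least one metric index is contracted. This produces the matrix product $g^{-1}\partial_l\partial_mg=\partial_l\Lambda_m+\Lambda_l\Lambda_m$, and one $g^{-1}$ is left over.

In a term of the second kind, order the factors $\partial g$ so that $i$ is not a metric index of the second. The first has a contracted metric index, so it forms a $\Lambda$ with one factor $g^{-1}$. That factor has only one other index, while both metric indices of the second $\partial g$ are contracted. The second $\partial g$ therefore forms a $\Lambda$ with a different $g^{-1}$. Again one $g^{-1}$ is left over.
\end{proof}

\subsection{The recursion}

Let $\cS^a$ be the space of $\mathring g$-self-adjoint endomorphism fields in $\cO^a$. The matrix of an endomorphism $u$ in the frame $\mathring e$ is $\hat u=\mathring e^{-1}u\,\mathring e$, with entries $t^{p_I-p_J}(\Theta u\Theta^{-1})_{IJ}$. Reading this for $I\ge J$ and using symmetry, we find
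\begin{align}\label{sym}
u\in\cS^a\quad\Longleftrightarrow\quad\hat u_{IJ}=\hat u_{JI}\in t^{|p_I-p_J|}\cO^a\ \text{ for all }I,J .
\end{align}

Let $u\in\cS^\sigma$ and $g=\mathring g(1+u)$. This is a Riemannian metric for small $t$, since its matrix in the frame $\mathring e$ is $1+\hat u$. We have
\begin{align}\label{WLh}
\begin{split}
W&:=\tfrac12g^{-1}Dg=P+(1+u)^{-1}\big(\tfrac12Du+[P,u]\big),\\
\Lambda_i&:=g^{-1}\partial_ig=\mathring\Lambda_i+(1+u)^{-1}\big(\partial_iu+[\mathring\Lambda_i,u]\big),\\
h&:=t^2g^{-1}=(1+u)^{-1}\Theta^{-1}t^{2-2p}(\Theta^{-1})^\top .
\end{split}
\end{align}
By \eqref{log.der} and \eqref{gaps},
\begin{align}\label{sizes}
\mathring\Lambda\in\cO^0,\qquad W-P,\quad\Lambda-\mathring\Lambda,\quad h\in\cO^\sigma .
\end{align}
Let $\cE=t^2g^{-1}(\bR_{ij})$. The standard formula for $\bR_{ij}$ in Gaussian coordinates and Lemma \ref{lem:Ricci} give
\begin{align}\label{E}
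\cE=DW+(\tr W-1)W+t^2(R^j{}_i),\qquad t^2(R^j{}_i)=h*\partial\Lambda+h*\Lambda*\Lambda\in\cO^\sigma .
\end{align}
Since $\tr P=1$, we have $\cE\in\cO^\sigma$. Hence
\begin{align*}
\Phi(u):=(1+u)\,\cE=t^2\mathring g^{-1}(\bR_{ij})
\end{align*}
defines a map $\Phi:\cS^\sigma\to\cS^\sigma$. Its leading linear part is
\begin{align*}
\sL v=\tfrac12D^2v+[P,Dv]+\tfrac12(D\tr v)P .
\end{align*}

\begin{lemma}\label{lem:lin}
$(a)$ If $u\in\cS^\sigma$ and $v\in\cS^a$ with $a\ge\sigma$, then $\Phi(u+v)-\Phi(u)-\sL v\in\cO^{a+\sigma}$.

$(b)$ For every $a>0$, the operator $\sL$ is a bijection of $\cS^a$.
\end{lemma}

\begin{proof}
$(a)$ Replace $u$ by $u+v$ in \eqref{WLh}. Then $W$ changes by $\frac12Dv+[P,v]+\cO^{a+\sigma}$, while $\Lambda$ changes by $\cO^a$ and $h$ by $\cO^{a+\sigma}$. By \eqref{sizes} and \eqref{E}, $\cE$ changes by $\sL v+\cO^{a+\sigma}$. So does $\Phi$, because $u,\cE\in\cO^\sigma$.

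$(b)$ We use \eqref{sym}. Since $\widehat{Dv}=D\hat v-[p,\hat v]$, the equation $\sL v=f$ reads (no sums)
\begin{align*}
\big(D^2-(p_I-p_J)^2\big)\hat v_{IJ}+\delta_{IJ}\,p_I\,D\tr v=2\hat f_{IJ}.
\end{align*}
This is symmetric in $I,J$. For $I\ne J$ and $q=|p_I-p_J|$, the operator $D^2-q^2=t^qD(D+2q)t^{-q}$ is a bijection of $t^q\cO^a$ by (R2). The diagonal equations add up to $D(D+1)\tr v=2\tr f$. Their unique solution in $\cO^a$ is therefore $\hat v_{II}=2D^{-2}\big(\hat f_{II}-p_I(D+1)^{-1}\tr f\big)$.
\end{proof}

Define
\begin{align}\label{recursion}
u_0=0,\qquad u_{n+1}=u_n-\sL^{-1}\Phi(u_n),\qquad g^{[n]}=\mathring g(1+u_n).
\end{align}
By Lemma \ref{lem:lin} and induction,
\begin{align}\label{gain}
\Phi(u_n)\in\cS^{(n+1)\sigma},\qquad u_{n+1}-u_n\in\cS^{(n+1)\sigma}.
\end{align}

We now sum the increments. Let $\chi$ be smooth, with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$, and put
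\begin{align*}
\bar u=\sum_{m\ge0}\chi(t/r_m)(u_{m+1}-u_m),\qquad\bar g=\mathring g(1+\bar u).
\end{align*}
The functions $D^j[\chi(t/r)]$ are bounded independently of $r$. By \eqref{gain}, we may choose $r_m\to0$ so that all derivatives $D^j\partial_x^\alpha$, $j+|\alpha|\le m$, of the $m$-th term are at most $2^{-m}t^{m\sigma}$. Then, using Lemma \ref{lem:lin}$(a)$ for the second statement,
\begin{align}\label{Borel}
\bar u-u_n\in\cS^{(n+1)\sigma}\ \text{ for all }n,\qquad\Phi(\bar u)\text{ is flat}.
\end{align}

\subsection{The constraints and the parallel frame}

Let $u\in\cS^\sigma$ and $g=\mathring g(1+u)$. The Gauss and Codazzi equations read
\begin{align*}
\cH:=t^2\bG_{00}=\tfrac12\big(t^2R^i{}_i+(\tr W)^2-\tr W^2\big),\qquad\cM_i:=t\,\bR_{0i}=(\dv_gW)_i-\partial_i\tr W .
\end{align*}

\begin{lemma}\label{lem:constraints}
If $\Phi(u)\in\cO^a$ with $a\ge\sigma$, then $\cE,\cH,\cM\in\cO^a$.
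\end{lemma}

\begin{proof}
The claim for $\cE$ is clear. By \eqref{sizes}, \eqref{E} and $(\tr P)^2=\tr P^2$, we have $\cH\in\cO^\sigma$. By \eqref{div}, \eqref{sizes} and Lemma \ref{lem:div}, we have $\cM\in\cO^\sigma$.

Since $t^2\bG^j{}_i=\cE^j{}_i+(\cH-\tr\cE)\delta^j_i$, the identity $\boldsymbol\nabla^\mu\bG_{\mu\nu}=0$ becomes
\begin{align*}
D\cH&=-2(\tr W-1)\cH+\big(\partial_i+\tfrac12\tr\Lambda_i\big)(h^{ij}\cM_j)+\tr W\tr\cE-\tr(W\cE),\\
D\cM_i&=-(\tr W-1)\cM_i+\partial_i\cH+(\dv_g\cE)_i-\partial_i\tr\cE .
\end{align*}
Suppose that $\cH,\cM\in\cO^b$ with $b>0$, and let $b'=\min\{b+\sigma,a\}$. The first equation, \eqref{sizes} and (R2) give $\cH\in\cO^{b'}$. The second then gives $\cM\in\cO^{b'}$. We reach $a$ after finitely many steps.
\end{proof}

\begin{lemma}\label{lem:frame}
To each $u\in\cS^\sigma$ one can assign a parallel frame of $-dt^2+\mathring g(1+u)$ with $te,\ tk+p,\ t\gamma\in\cO^{\sigma/2}$. If $u$ changes by an element of $\cS^a$, $a\ge\sigma$, then $te$, $tk$, $t\gamma$ change by $\cO^a$.
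\end{lemma}

\begin{proof}
Let $e=\mathring eZ$ be the matrix with columns $e_I$. By \eqref{WLh} and \eqref{sym}, the equation of parallel transport $De=-We$ becomes
\begin{align*}
DZ=-\Xi Z,\qquad\Xi:=\widehat W-p=\tfrac12(1+\hat u)^{-1}\big(D\hat u+[p,\hat u]\big)\in\cO^\sigma .
\end{align*}
Each $t^{-1}\sup_x|\partial_x^\alpha\Xi|$ is integrable at $t=0$. So there is a unique solution with $Z\to1$, and its $x$-derivatives are bounded by Gr\"onwall's inequality. The equation and (R2) then give $Z\in1+\cO^\sigma$. The Gram matrix $Z^\top(1+\hat u)Z$ of the frame is constant in $t$ and tends to $1$, so the frame is orthonormal. Moreover,
\begin{align}\label{frame.formulas}
te=\Theta^{-1}t^{1-p}Z,\qquad tk=-Z^{-1}(p+\Xi)Z,\qquad e^{-1}\partial_ie=Z^{-1}(\mathring e^{-1}\partial_i\mathring e)Z+Z^{-1}\partial_iZ .
\end{align}
The last matrix is in $\cO^0$ by \eqref{log.der}. The frame components of $[e_I,e_J]$ have the form $e*(e^{-1}\partial e)$, so Koszul's formula gives $t\gamma=(te)*(e^{-1}\partial e)$. This proves the first claim.

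If $u'-u\in\cS^a$, then $\Xi'-\Xi\in\cO^a$, and so $D(Z'^{-1}Z)=Z'^{-1}(\Xi'-\Xi)Z\in\cO^a$. By (R2), $Z'-Z\in\cO^a$. The second claim follows from the same formulas.
\end{proof}

\subsection{Proof of Theorem \ref{thm:approx}}\label{subsec:proof.approx}

Give $\bg^{[n]}$ and $\bar\bg$ the frames of Lemma \ref{lem:frame}. That lemma and \eqref{Borel} yield point \ref{pt3} and the second half of point \ref{pt1}. For the first half, let $m=\max\{i,j\}$ and write
\begin{align*}
g_{ij}=\sum_{I\ge i,\;J\ge j}\Theta_{Ii}\Theta_{Jj}\,t^{p_I+p_J}(\delta_{IJ}+\hat u_{IJ}).
\end{align*}
The term $\delta_{IJ}$ with $I=J=m$ contributes $c_{ij}t^{2p_m}$. All other terms lie in $t^{2p_m}\cO^\sigma$, by \eqref{gaps} and \eqref{sym}. Finally, the frame components of the Ricci tensor are
\begin{align*}
t^2\bR_{IJ}=\big(Z^\top\widehat{\Phi(u)}Z\big)_{IJ},\qquad t^2\bR_{0I}=te_I^i\cM_i,\qquad t^2\bR_{00}=2\cH-\tr\cE .
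\end{align*}
Point \ref{pt2} now follows from \eqref{sym}, \eqref{gain}, \eqref{Borel} and Lemma \ref{lem:constraints}.\qed

\section{An exact solution of the evolution equations}\label{sec:exact}

\subsection{Symmetric hyperbolic systems with a flat source}

We use two standard facts \cite[Chapter 13, \S3 and Chapter 16, \S\S1--2]{Tay}. First, a smooth quasilinear symmetric hyperbolic system on a torus, with smooth data, has a smooth local solution. It continues as long as its $C^1$ norm stays bounded and its values stay in a compact subset of the domain of the coefficients. Second, Moser's inequalities hold: for $|\alpha|\le s$,
\begin{align*}
\|[\partial_x^\alpha,\phi]\partial_i\psi\|_{L^2}\le C_s\big(\|\phi\|_{C^1}\|\psi\|_{H^s}+\|\phi\|_{H^s}\|\psi\|_{C^1}\big),
\end{align*}
and $\|G(\cdot,w)-G(\cdot,0)\|_{H^s}\le C\|w\|_{H^s}$ for smooth $G$, where $C$ depends only on $s$, on $\|w\|_{L^\infty}$ and on bounds for the derivatives of $G$.

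\begin{lemma}\label{lem:Fuchs}
On $(0,T_0]\times\mathbb{T}^3$, consider the system
\begin{align}\label{Fuchs}
S^0(w)Dw=S^i(t,x)\partial_iw+f(t,x,w),
\end{align}
where $S^0,S^i$ are real symmetric matrices. Assume that for $|w|\le2r$ the matrix $S^0$ is positive definite, and that $S^0,S^i,f$ are bounded together with all their derivatives with respect to $D,\partial_x,\partial_w$. If $f_0=f(t,x,0)$ is flat, then \eqref{Fuchs} has a flat solution on some $(0,T]\times\mathbb{T}^3$.
\end{lemma}

\begin{proof}
Let $w$ be the solution with $w=0$ at $t=\eta>0$, and consider it as long as $\|w\|_{C^1}\le r$. No constant below depends on $\eta$. For $|\alpha|\le s$, the derivative $w_\alpha=\partial_x^\alpha w$ satisfies
\begin{align*}
S^0Dw_\alpha-S^i\partial_iw_\alpha=S^0\big[\partial_x^\alpha,(S^0)^{-1}S^i\big]\partial_iw+S^0\partial_x^\alpha\big((S^0)^{-1}f\big).
\end{align*}
Split $(S^0)^{-1}S^i$ and $(S^0)^{-1}f$ into their values at $w=0$ and the rest. Moser's inequalities then bound the right side in $L^2$ by $C_s(\|w\|_{H^s}+\|f_0\|_{H^s})$. Also, $D(S^0(w))$ is bounded, by \eqref{Fuchs}. The energy $\mathcal N_s=\sum_{|\alpha|\le s}\int w_\alpha\cdot S^0w_\alpha\,dx$ is comparable to $\|w\|_{H^s}^2$, and integration by parts gives $D\mathcal N_s\le C_s\mathcal N_s+\|f_0\|_{H^s}^2$. Since $f_0$ is flat,
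\begin{align}\label{energy}
\mathcal N_s(t)\le\int_0^t\Big(\frac t{t'}\Big)^{C_s}\|f_0(t')\|^2_{H^s}\frac{dt'}{t'}\le C_{s,N}\,t^N\qquad\text{for all }s,N .
\end{align}
By the case $s=3$ and Sobolev embedding, $\|w\|_{C^1}\le r/2$ for $t\le T$, where $T>0$ is independent of $\eta$. Hence $w$ exists on $[\eta,T]$ and satisfies \eqref{energy} there for all $s,N$. The equation gives the same decay for all $D^j\partial_x^\alpha w$. By the Arzel\`a--Ascoli theorem, these solutions converge along a sequence $\eta\to0$, locally with all derivatives, to a flat solution.
\end{proof}

\subsection{The system for the remainder}

Let $\bar\theta$ be the coframe dual to $\bar e$, and let $\bar A$ represent the Levi-Civita connection of $\bar\bg$ as in \eqref{omega}. By Lemma \ref{lem:algebra}$(a)$ and Theorem \ref{thm:approx},
\begin{align}\label{background}
\bar\cT=0,\qquad\bar E+\ii\bar B,\ \bar\lambda,\ \bar z\ \text{ are flat}.
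\end{align}
Fix $\rho>0$ such that $Q''=[-\rho,\delta+\rho]^3$ lies in the interior of $Q'$.

\begin{proposition}\label{prop:exist}
The evolution equations \eqref{evol} have a smooth solution on some $(0,T]\times Q''$ for which $\theta-\bar\theta$, $e-\bar e$ and $A-\bar A$ are flat. The functions $tA^I(e_J)$ and $t^2B_{IJ}$ are bounded.
\end{proposition}

\begin{proof}
Write $\theta^I=X_{IJ}\bar\theta^J$ and $tA^I=Y_{IJ}\bar\theta^J$. The background corresponds to $(X,Y)=(1,\bar Y)$. Since $\bar\cT=0$, we have $D\bar\theta^I=\im\bar Y_{IJ}\,\bar\theta^J$, and the spatial part of $t\,d\bar\theta^I$ is $\bar b_{IJ}\bar\Sigma^J$ with $\bar b$ linear in $t\bar\gamma$. Let $\cof$ denote the cofactor matrix, so that $\Sigma^I=(\cof X)_{IJ}\bar\Sigma^J$. Then \eqref{F} becomes
\begin{align}\label{EB}
t^2EX=DY-Y+Y\im\bar Y,\qquad t^2B\cof X=\operatorname{curl}Y+Y\bar b+\cof Y,
\end{align}
where $(\operatorname{curl}Y)_{IJ}=\epsilon_{JKL}\,t\bar e_K(Y_{IL})$. The evolution equations are therefore
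\begin{align}\label{XY}
\begin{split}
DX&=\im Y-X\im\bar Y,\\
(DY-Y+Y\im\bar Y)\,S(X)&=-\ii\,(\operatorname{curl}Y+Y\bar b+\cof Y),
\end{split}
\end{align}
with $S(X)=X^{-1}\cof X=(\det X)(X^\top X)^{-1}$.

The matrix $S(X)$ is symmetric, and positive definite near $X=1$. On each row of $Y$, the coefficient of $t\bar e_K$ is the Hermitian matrix $(-\ii\epsilon_{JKL})_{J,L}$. So \eqref{XY} has the form \eqref{Fuchs} for the real and imaginary parts of $w=(X-1,Y-\bar Y)$. Its coefficients depend on $(t,x)$ only through $t\bar e$, $\bar b$, $\bar Y$ and derivatives of $\bar Y$. These are bounded with all their derivatives, by \eqref{k.gamma.A} and point \ref{pt1} of Theorem \ref{thm:approx}. The source $f_0=(0,-t^2(\bar E+\ii\bar B))$ is flat by \eqref{background}.

Multiply $S^i$ and $f$ by a cutoff in $x$ that equals $1$ on $Q''$ and is supported in the interior of $Q'$, and regard $Q'$ as a subset of a large torus. Lemma \ref{lem:Fuchs} gives a flat $w$ that solves \eqref{XY} over $Q''$. The assertions follow from $\bar e,\bar\theta\in\cO^{-1}$ and \eqref{EB}.
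\end{proof}

\section{Recovering the Einstein vacuum equations}\label{sec:EVE}

\subsection{Propagation of the constraints}

For a solution of \eqref{evol} we have $\iota_{\partial_t}\cT=0$, so we may write $\cT^\mu=\tau_{\mu J}\Sigma^J$. We collect the constraints in the real vector
\begin{align*}
y=(t\tau,\;t^2\lambda,\;t^2z),
\end{align*}
splitting complex entries into real and imaginary parts. Below, $A$ also stands for the frame components $A^I(e_J)$.

\begin{lemma}\label{lem:propagation}
There are constant symmetric matrices $\Pi^I$ and a constant $C$ such that every solution of \eqref{evol} satisfies
\begin{align*}
|Dy-\Pi^I\,te_I(y)|\le C\big(1+t|A|+t|\tau|+t^2|B|\big)\,|y| .
\end{align*}
\end{lemma}

\begin{proof}
Let $d_\omega$ be the exterior covariant derivative. The Bianchi identities are $d_\omega\cT=\Omega\wedge\theta$ and $d_\omega\Omega=0$. Since $\omega$ is compatible with the metric, also $d_\omega\widetilde\Omega=0$. By \eqref{G},
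\begin{align}\label{Bianchi}
d_\omega\cT=\im\cG,\qquad d_\omega\cG=(\widetilde\Omega+\ii\Omega)\wedge\cT .
\end{align}
Contract the first identity with $\partial_t$. As $\iota_{\partial_t}\omega=0$ and $\iota_{\partial_t}\cT=0$, we obtain $\partial_t\cT=\iota_{\partial_t}\im\cG$. By \eqref{evol} and \eqref{G.constraints},
\begin{align*}
|\partial_t\tau|\le C\big(|A||\tau|+|\lambda|+|z|\big).
\end{align*}
Now insert \eqref{G.constraints} into the second identity. Wherever $d$ falls on a coframe element, use $d\theta=\cT-\omega\wedge\theta$. The coefficients of $dt\wedge\vol$ give
\begin{align*}
|\partial_t\lambda-\ii e_Jz_J|+\sum_I|\partial_tz_I+\ii e_I\lambda+\ii\epsilon_{IJK}e_Jz_K|\le C\big((|A|+|\tau|)(|\lambda|+|z|)+|B||\tau|\big).
\end{align*}
For real $\xi$, the map $(\lambda,z)\mapsto(-\ii\,\xi\cdot z,\ \ii\lambda\xi+\ii\,\xi\times z)$ is Hermitian, hence symmetric as a real map. Multiplying the two inequalities by $t^2$ and $t^3$ respectively proves the lemma.
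\end{proof}

\begin{proposition}\label{prop:EVE}
For $T$ small, the solution of Proposition \ref{prop:exist} satisfies $\cT=0$ and $\bR_{\mu\nu}=0$ on $(0,T]\times Q$.
\end{proposition}

\begin{proof}
The functions $\tau$ and $B$ are polynomials in $e,\theta,A$ and their first derivatives, so they differ from their background values by flat functions. By \eqref{background}, $y$ is flat. Proposition \ref{prop:exist} and Lemma \ref{lem:propagation} then give $|Dy-\Pi^Ite_I(y)|\le C|y|$, where $te\in\cO^{\sigma/2}$.

Let $Q_t=[-\rho+t^{\varepsilon/2},\,\delta+\rho-t^{\varepsilon/2}]^3$. For small $t$ we have $Q\subset Q_t\subset Q''$, and the divergence theorem gives
\begin{align*}
D\int_{Q_t}|y|^2\le C\int_{Q_t}|y|^2+\int_{\partial Q_t}\Big(C|te|-\frac\varepsilon2\,t^{\varepsilon/2}\Big)|y|^2 .
\end{align*}
Since $\sigma>\varepsilon$, the boundary term is nonpositive for small $t$. Thus $t^{-C}\int_{Q_t}|y|^2$ is nonincreasing. It tends to $0$ as $t\to0$, because $y$ is flat. Hence $y=0$ on $Q_t$. This gives $\cT=0$, and $\cG=0$ by \eqref{G.constraints}. By \eqref{G.Einstein}, the Einstein tensor vanishes.
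\end{proof}

\subsection{Proof of Theorem \ref{thm:main}$(ii)$}\label{subsec:end}

By Proposition \ref{prop:EVE}, the metric $\bg=-dt^2+\sum_I\theta^I\otimes\theta^I$ is a smooth vacuum solution on $(0,T]\times Q$. Its frame is parallel, and $k,\gamma$ are given by \eqref{k.gamma.A}. By Proposition \ref{prop:exist}, the differences $g-\bar g$, $e-\bar e$, $k-\bar k$, $\gamma-\bar\gamma$ are flat. Theorem \ref{thm:approx} therefore gives the first estimate in \eqref{main.approx} for $g$, and
\begin{align*}
e-e^{[n]},\quad k-k^{[n]},\quad\gamma-\gamma^{[n]}\in\cO^{(n+1)\sigma-1}.
\end{align*}
If $n\varepsilon\ge N_0+1$, then $(n+1)\sigma-1>N_0$. The left side of \eqref{main.rem} is then $o(t^{2N_0})$ for every $s$, so \eqref{main.rem} holds for small $t$.

The future boundary of the domain $\{U_t\}$ consists of a level set of $t$ and six lateral faces. These faces have conormals $dx^i\mp\frac\varepsilon2t^{\varepsilon/2-1}dt$, of squared length
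\begin{align*}
t^{-2}\Big(\sum_I(te_I^i)^2-\frac{\varepsilon^2}4t^\varepsilon\Big).
\end{align*}
This is negative for small $t$, since $te\in\cO^{\sigma/2}$. So the faces are spacelike.\qed

\medskip

We close with two remarks that are not needed for the theorem.

\begin{remark}[Independence of the recursion]\label{rem:indep}
Let $u\in\cS^b$, $0<b\le\sigma$, be any approximate solution, with $\Phi(u)\in\cO^a$ and $a\ge b$. Lemmas \ref{lem:lin} and \ref{lem:frame} remain true with $b$ in place of $\sigma$. If $u-\bar u\in\cS^c$ with $c\ge b$, then Lemma \ref{lem:lin} shows that $\sL(u-\bar u)$, and hence $u-\bar u$, lies in $\cS^{\min\{a,c+b\}}$. Iterating gives $u-\bar u\in\cS^a$. The reduced variables of $-dt^2+\mathring g(1+u)$ thus differ from those of $\bg$ by $\cO^{a-1}$, however $u$ was produced.
\end{remark}

\begin{remark}[Anisotropic bounds for the frame]\label{rem:refined}
Let $\mathcal A$ be the set of matrices whose $(I,J)$ entry lies in $t^{|p_I-p_J|}\cO^\sigma$. It is closed under products, $D$ and $D^{-1}$, and it contains $\hat u$ and all matrices in $\cO^{\sigma+2}$. In the proof of Lemma \ref{lem:frame}, truncate the Neumann series of the inverses and the Picard series of $Z$ at a high order. This shows that $\Xi$ and $Z^{\pm1}-1$ lie in $\mathcal A$. By \eqref{frame.formulas}, the approximate solutions, and hence $\bg$, satisfy
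\begin{align*}
e_I^i-\mathring e_I^i\in t^{p_I-2\min\{p_I,p_i\}}\cO^\sigma,\qquad(tk+p)_{IJ}\in t^{|p_I-p_J|}\cO^\sigma .
\end{align*}
So $\bg$ lies in the class of solutions for which \cite[Theorem 1.3$(ii)$]{AF} asserts uniqueness.
\end{remark}

\end{document}
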